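\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\G}{\mathcal G}
\newcommand{\St}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Transformations preserving the fidelity]{Transformations preserving the fidelity between normal state spaces of general von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

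\begin{abstract}
We determine all maps $\Phi$ between the normal state spaces of two von Neumann algebras which preserve Uhlmann's fidelity, that is, all isometric embeddings for the Bures metric. Neither affinity nor surjectivity is assumed. If the initial algebra has no direct summand of type $\mathrm I_1$ or $\mathrm I_2$, then $\Phi(\ph)=\ph\circ E$, where $E$ is a normal unital positive left inverse of a normal Jordan $*$-monomorphism. On each of the two exceptional types there are nonaffine solutions, and we describe all of them.

The fidelity is the case $\alpha=1/2$ of the sandwiched R\'enyi divergences. For $1/2<\alpha<1$ we show that every preserver has the above affine form, with no exceptional algebras. For $\alpha=1$ this fails on every algebra of dimension greater than one.
\end{abstract}
\maketitle

\section{Introduction}

Wigner's theorem says that a map on the rank one projections of a Hilbert space which preserves the transition probability is implemented by a linear or conjugate linear isometry. The map need not be surjective (see \cite{Geh}). For density operators, the role of the transition probability is played by the \textit{fidelity}
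\[
F(\rho,\rho')=\|\rho^{1/2}\rho'^{\,1/2}\|_1 .
\]
It is defined on the set $\St(\M)$ of normal states of any von Neumann algebra $\M$, and $(2-2F)^{1/2}$ is the \textit{Bures metric} \cite{Bur,Uhl}. Thus the mixed state counterpart of the nonbijective Wigner theorem is the following.

\begin{problem}\label{P:main}
Let $\M,\N$ be von Neumann algebras, and let $\Phi:\St(\M)\to\St(\N)$ preserve the fidelity. Must $\Phi$ be affine? What is its general form?
\end{problem}

Answers are available under additional hypotheses. Bijections of the density operators on a Hilbert space are described by Moln\'ar \cite{Mol01} and by Moln\'ar and Timmermann \cite{MT}. This covers self-maps in a fixed finite dimension, since an isometry of a compact metric space into itself is onto. Surjections between density spaces of $C^*$-algebras with faithful traces are treated in \cite{Mol18}, and for R\'enyi divergences in \cite{Mol19}. For arbitrary von Neumann algebras, Leung, Ng and Wong \cite{LNW} show that the existence of a fidelity preserving bijection makes $\M$ and $\N$ Jordan $*$-isomorphic. Linear fidelity preservers are studied in \cite{FJR}, and nonsurjective linear isometries of density operators in \cite{Bus}. As far as we know, with neither surjectivity nor linearity, Problem \ref{P:main} has been open even for maps from $n\times n$ into $m\times m$ density matrices.

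We solve the problem for arbitrary $\M$ and $\N$. The method also applies to the \textit{sandwiched R\'enyi divergences}
\[
D_\alpha(\ph\|\psi)=\frac{\log Q_\alpha(\ph,\psi)}{\alpha-1},\qquad
Q_\alpha(\ph,\psi)=\tr\big(\psi^{\frac{1-\alpha}{2\alpha}}\ph\,\psi^{\frac{1-\alpha}{2\alpha}}\big)^{\alpha},
\]
of order $1/2\le\alpha<1$ (see \cite{BST,Jen} and Section \ref{S:2}). Note that $Q_{1/2}=F$. The following theorem is proved in Section \ref{S:2}.

\begin{theorem}\label{T:affine}
Let $\M,\N$ be von Neumann algebras and $1/2\le\alpha<1$. If $\alpha=1/2$, assume that $\M$ has no direct summand of type $\mathrm I_1$ or $\mathrm I_2$. A map $\Phi:\St(\M)\to\St(\N)$ (not necessarily affine or surjective) satisfies
\begin{equation}\label{E:pres}
Q_\alpha(\Phi(\ph),\Phi(\psi))=Q_\alpha(\ph,\psi),\quad \ph,\psi\in\St(\M),
\end{equation}
if and only if there are a normal Jordan $*$-monomorphism $J:\M\to\N$ and a normal unital positive map $E:\N\to\M$ such that $E\circ J=\mathrm{id}_\M$ and
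\[
\Phi(\ph)=\ph\circ E,\quad \ph\in\St(\M).
\]
\end{theorem}

Both exceptions for the fidelity really occur. For a $2\times2$ matrix $x$, we write $\tilde x=(\Tr x)1-x$ for its adjugate. The map $x\mapsto\tilde x$ is a $*$-anti-automorphism, and $x\tilde x=(\det x)1$.

\begin{example}\label{Ex:nonaffine}
(a) Let $\M=L^\infty(X,\mu)$ and $\N=B(L^2(X,\mu))$. Send a probability density $\ph$ to the projection onto $\C\ph^{1/2}$. This map preserves the fidelity, and it is not affine when $\dim\M\ge2$.

(b) Let $\M=M_2(\C)$ and $\N=M_4(\C)$, and consider the nonaffine map
\[
\Phi(\rho)=\frac12\begin{pmatrix}\rho&\sqrt{\det\rho}\,1\\ \sqrt{\det\rho}\,1&\tilde\rho\end{pmatrix}=X_\rho X_\rho^*,
\qquad X_\rho=\frac1{\sqrt2}\begin{pmatrix}\rho^{1/2}\\ \tilde\rho^{1/2}\end{pmatrix}.
\]
Since $m=\rho^{1/2}\rho'^{\,1/2}$ has nonnegative determinant, we can write $m=u|m|$ with $u\in SU(2)$. Then
\[
X_\rho^*X_{\rho'}=\tfrac12\big(m+\widetilde{m^*}\big)=\tfrac12u\big(|m|+\widetilde{|m|}\big)=\tfrac12(\Tr|m|)\,u .
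\]
Hence $F(\Phi(\rho),\Phi(\rho'))=\|X_\rho^*X_{\rho'}\|_1=\Tr|m|=F(\rho,\rho')$. Applied pointwise, the same formula works on every algebra $M_2(L^\infty(X,\mu))$. The coordinates $(\rho,\sqrt{\det\rho})$ are those of the known picture of the qubit Bures space as a hemisphere (see \cite{Hub}).
\end{example}

In Section \ref{S:3} we deal with the exceptional summands. Write
\begin{equation}\label{E:types}
\M=\M_1\oplus\M_2\oplus\M_3,
\end{equation}
where $\M_1$ is abelian, $\M_2$ is of type $\mathrm I_2$, and $\M_3$ has no summand of either type. We always extend a map on $\St(\M)$ to the cone $\M_*^+$ of normal positive functionals by $\Phi(t\ph)=t\Phi(\ph)$, $t\ge0$.

\begin{theorem}\label{T:fid}
Let $\M,\N$ be arbitrary von Neumann algebras. A map $\Phi:\St(\M)\to\St(\N)$ preserves the fidelity if and only if there is a normal Jordan $*$-monomorphism $J:\M\to\N$ such that
\begin{equation}\label{E:cov}
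\Phi(\ph)\circ J=\ph,\qquad \Phi(a\ph a)=J(a)\Phi(\ph)J(a),\qquad \ph\in\M_*^+,\ a\in\M_+ .
\end{equation}
In this case, $\Phi$ is the sum of its restrictions to the three summands in \eqref{E:types}, and these have mutually orthogonal supports.

All fidelity preserving maps defined on $\St(\M)$ are affine if and only if $\M_2=0$ and $\dim\M_1\le1$.
\end{theorem}

The restriction to $\M_3$ is given by Theorem \ref{T:affine}, and those to $\M_1$ and $\M_2$ are parametrized in Theorem \ref{T:exc}. For density operators the answer takes the following form, where $\rho^t$ is the transpose in a fixed orthonormal basis.

\begin{corollary}\label{C:BH}
Let $H,K$ be Hilbert spaces with $\dim H\ge2$. A map $\Phi$ from the density operators on $H$ into those on $K$ preserves the fidelity if and only if there are Hilbert spaces $K_1,K_2$ (one of which may be zero), an isometry $V:(H\otimes K_1)\oplus(H\otimes K_2)\to K$, and a density operator $\sigma=(\sigma_{ij})$ on $K_1\oplus K_2$ such that
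\begin{align}
\Phi(\rho)&=V\begin{pmatrix}\rho\otimes\sigma_{11}&0\\0&\rho^t\otimes\sigma_{22}\end{pmatrix}V^* &&\text{if }\dim H\ge3,\label{E:BH3}\\
\Phi(\rho)&=V\begin{pmatrix}\rho\otimes\sigma_{11}&\sqrt{\det\rho}\,1\otimes\sigma_{12}\\ \sqrt{\det\rho}\,1\otimes\sigma_{21}&\tilde\rho\otimes\sigma_{22}\end{pmatrix}V^* &&\text{if }\dim H=2.\label{E:BH2}
\end{align}
\end{corollary}

Our starting point is an idea of Dong, Li, Moln\'ar and Wong \cite[Section 3]{DLMW}, who study nonsurjective maps $T$ preserving the norm of means of positive functions. To a point $x$ they attach the set on which the images of all functions peaking at $x$ attain their norms. On this set they first obtain only the inequalities $Tf\le f(x)$. They then turn these into equalities by means of a sum which $T$ preserves.

For commuting densities the fidelity is the trace norm of the geometric mean, and the idea carries over with a projection $e$ in the place of $x$. The states ``peaking at $e$'' are those with $\ph(e)=1$. The supports of their images generate a projection $j(e)$, and the one-sided inequalities for $e$ and $1-e$ add up to an equality (Lemma \ref{L:supp}). A related construction for bijections appears in \cite{LNW}. It follows that $\Phi$ intertwines all compressions by projections. We obtain affinity by studying the semigroup which these compressions generate.

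\section{Nonsurjective maps preserving R\'enyi divergences of normal states}\label{S:2}

We use the Haagerup spaces $L^p(\M)$, for which we refer to \cite{Ter,Hia}. The predual $\M_*$ is identified with $L^1(\M)$ by $\ph(x)=\tr(\ph x)$, and $s(\ph)$ denotes the support of $\ph$. Besides H\"older's inequality, we need three standard facts.
\begin{itemize}
\item $L^p(\M)$ is strictly convex for $1<p<\infty$.
\item $\|\ph^{1/2}-\psi^{1/2}\|_2^2\le\|\ph-\psi\|$ for $\ph,\psi\in\M_*^+$.
\item If $\xi\in L^2(\M)$, $\zeta\in L^2(\M)_+$ and $\xi^*\xi\le\zeta^2$, then $\xi=a\zeta$ for a unique contraction $a\in\M s(\zeta)$, and $a$ has the same left support as $\xi$.
\end{itemize}
For the comparison theory of projections, see \cite[Chapter V]{Tak}.

Fix $\alpha\in[1/2,1)$, put $r=(1-\alpha)/\alpha$, and write
\[
Q(\ph,\psi)=Q_\alpha(\ph,\psi)=\|\ph^{1/2}\psi^{r/2}\|_{2\alpha}^{2\alpha},\quad\ph,\psi\in\M_*^+ .
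\]
Clearly $Q(s\ph,t\psi)=s^\alpha t^{1-\alpha}Q(\ph,\psi)$ and $Q(\ph,\ph)=\ph(1)$. Also, $Q(\ph,\psi)=0$ exactly when $s(\ph)s(\psi)=0$. For a projection $e$ we have
\begin{equation}\label{E:cut}
Q(\ph,\psi)=Q(e\ph e,\psi)\quad\text{whenever } s(\psi)\le e .
\end{equation}
We shall use the data processing inequality for positive maps.

\begin{proposition}[Jen\v cov\'a \cite{Jen}]\label{P:DPI}
If $E:\N\to\M$ is a normal unital positive map, then $Q(\ph\circ E,\psi\circ E)\ge Q(\ph,\psi)$ for all $\ph,\psi\in\St(\M)$.
\end{proposition}

The next lemma is a well-known consequence.

\begin{lemma}\label{L:eq}
\begin{enumerate}[(a)]
\item We have $Q(\ph,\psi)\le\ph(1)^\alpha\psi(1)^{1-\alpha}$. If $\ph,\psi$ are nonzero and equality holds, then they are proportional.
\item For normal states, $\|\ph_n-\ph\|\to0$ if and only if $Q(\ph_n,\ph)\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ph,\psi$ be states, and let $e$ be the support of $(\ph-\psi)_+$. Then $p=\ph(e)$ and $q=\psi(e)$ satisfy $2(p-q)=\|\ph-\psi\|$. Restriction to $\C e+\C(1-e)$ gives
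\[
Q(\ph,\psi)\le p^\alpha q^{1-\alpha}+(1-p)^\alpha(1-q)^{1-\alpha}.
\]
The right side is continuous on $[0,1]^2$, is at most $1$, and equals $1$ only if $p=q$. This proves (a) and the `if' part of (b). The `only if' part follows from H\"older's inequality, since $\ph_n^{1/2}\to\ph^{1/2}$ in $L^2(\M)$.
\end{proof}

For the rest of this section, $\M$ is arbitrary unless stated otherwise, and $\Phi$ satisfies \eqref{E:pres}. Its homogeneous extension to $\M_*^+$ preserves $Q$ and the norm, and it is norm continuous by Lemma \ref{L:eq}(b).

For a projection $e\in\M$, write $e^\perp=1-e$ and define
\[
j(e)=\bigvee\{s(\Phi(\ph)):\ph\in\M_*^+,\ s(\ph)\le e\}.
\]
The map $j$ is order preserving, and $j(e)\ne0$ if $e\ne0$. It preserves orthogonality, because $\Phi$ preserves the pairs with $Q=0$. By the definition of $j(1)$,
\begin{equation}\label{E:sep}
y\in j(1)\N_+j(1)\ \text{ and }\ \Phi(\ph)(y)=0\text{ for all }\ph\in\M_*^+\quad\Longrightarrow\quad y=0 .
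\end{equation}

\begin{lemma}\label{L:supp}
For every projection $e\in\M$ and every $\ph\in\M_*^+$, we have $j(e)+j(e^\perp)=j(1)$ and
\begin{equation}\label{E:comp}
\Phi(\ph)(j(e))=\ph(e),\qquad \Phi(e\ph e)=j(e)\Phi(\ph)j(e).
\end{equation}
\end{lemma}

\begin{proof}
We test $\ph$ against $\psi=e\ph e$. Using \eqref{E:cut} in both algebras and Lemma \ref{L:eq}(a), we get
\begin{equation}\label{E:oneside}
\begin{aligned}
\ph(e)=Q(\ph,\psi)&=Q\big(j(e)\Phi(\ph)j(e),\Phi(\psi)\big)\\
&\le\Phi(\ph)(j(e))^\alpha\,\ph(e)^{1-\alpha}.
\end{aligned}
\end{equation}
Hence $\ph(e)\le\Phi(\ph)(j(e))$. The same holds for $e^\perp$. Since $j(e)$ and $j(e^\perp)$ are orthogonal,
\[
\ph(1)\le\Phi(\ph)(j(e))+\Phi(\ph)(j(e^\perp))\le\Phi(\ph)(1)=\ph(1).
\]
So all these inequalities are equalities. This gives the first formula in \eqref{E:comp} and, by \eqref{E:sep}, the identity $j(e)+j(e^\perp)=j(1)$.

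Now $j(e)\Phi(\ph)j(e)$ and $\Phi(\psi)$ both have norm $\ph(e)$, and equality holds in \eqref{E:oneside}. By Lemma \ref{L:eq}(a), they coincide.
\end{proof}

\begin{lemma}\label{L:Jordan}
The map $j$ extends to a normal Jordan $*$-monomorphism $J:\M\to\N$, and $\Phi(\ph)\circ J=\ph$ for all $\ph\in\M_*^+$.
\end{lemma}

\begin{proof}
For orthogonal projections $e,f$, the projection $j(e+f)-j(e)-j(f)$ vanishes by \eqref{E:comp} and \eqref{E:sep}. Thus $j$ extends to an isometric $*$-homomorphism on each abelian von Neumann subalgebra of $\M$, and these extensions are compatible. In this way $J(x)$ is defined for every self-adjoint $x$, and
\[
J(x^2)=J(x)^2,\qquad\|J(x)\|=\|x\|,\qquad\Phi(\ph)(J(x))=\ph(x).
\]

We show that $J$ is additive. Any two projections $e,f$ satisfy
\[
ef+fe=f+efe-e^\perp fe^\perp .
\]
The same identity holds for $j(e),j(f)$ in the algebra $j(1)\N j(1)$, where the complement of $j(e)$ is $j(e^\perp)$. By \eqref{E:comp},
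\[
\Phi(\ph)\big(j(e)j(f)j(e)\big)=\Phi(e\ph e)(j(f))=\ph(efe),
\]
and similarly for $e^\perp$. Therefore
\[
\Phi(\ph)\big(J(x)J(y)+J(y)J(x)\big)=\ph(xy+yx)
\]
holds when $x,y$ are projections. By the spectral theorem, it holds for all self-adjoint $x,y$. Expanding the square of $d=J(x+y)-J(x)-J(y)$, we obtain $\Phi(\ph)(d^2)=0$ for all $\ph$. Hence $d=0$ by \eqref{E:sep}, and the complex linear extension of $J$ is a Jordan $*$-monomorphism.

Finally, if $x_\lambda\uparrow x$, then every $\Phi(\ph)$ vanishes on $J(x)-\sup_\lambda J(x_\lambda)$. So $J$ is normal by \eqref{E:sep}.
\end{proof}

By St\o rmer's theorem \cite[Theorem 3.3]{Sto}, there is a projection $z\le J(1)$ in $\N$, commuting with $J(\M)$, such that $x\mapsto J(x)z$ is multiplicative and $x\mapsto J(x)(1-z)$ is anti-multiplicative. Put
\[
\theta(x)=J(x)z+J(x^*)(1-z),\quad x\in\M .
\]
Then $\theta$ is real linear, multiplicative and $*$-preserving. It agrees with $J$ on self-adjoint elements, and it is strong-$*$ continuous on bounded sets. Define
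\[
\G=\{g\in\M:\Phi(g\ph g^*)=\theta(g)\Phi(\ph)\theta(g)^*\text{ for all }\ph\in\M_*^+\}.
\]
This set contains the positive scalars and, by \eqref{E:comp}, all projections. It is closed under products. Since $\Phi$ is continuous, it is also closed under strong-$*$ limits of bounded nets.

The next lemma rests on the familiar fact that a long product of slowly turning projections moves a vector with almost no loss (cf.\ \cite{AV}).

\begin{lemma}\label{L:zeno}
Let $q,f,f'$ be mutually orthogonal projections in $\M$, and let $v\in\M$ satisfy $v^*v=f$ and $vv^*=f'$. Then $q+v\in\G$, and $q+\lambda f\in\G$ for all complex $\lambda$ with $|\lambda|\le1$.
\end{lemma}

\begin{proof}
Put $v_t=(\cos t)f+(\sin t)v$. Then $v_t^*v_s=\cos(t-s)f$, so $p_t=q+v_tv_t^*$ is a projection. With $t_k=k\pi/2n$, we have
\[
p_{t_n}\cdots p_{t_1}p_{t_0}=q+\cos^n(\pi/2n)\,v\longrightarrow q+v
\]
in norm. Thus $q+v\in\G$. The same argument applies to $v^*$, and to $\mu v$ for $|\mu|=1$. Hence $\G$ contains
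\[
(q+v^*)(q+\mu v)\,p_0p_tp_0=q+\mu(\cos^2t)f. \qedhere
\]
\end{proof}

Let $c_1,c_2,c_3$ be the units of the summands in \eqref{E:types}.

\begin{lemma}\label{L:split}
If $c\le c_2+c_3$ is a central projection, then $J(c)$ commutes with every $\Phi(\ph)$. In particular,
\[
\Phi(\ph)=\Phi(c_1\ph)+\Phi(c_2\ph)+\Phi(c_3\ph),\quad\ph\in\M_*^+ .
\]
\end{lemma}

\begin{proof}
Every nonzero projection under $c$ dominates a noncentral projection. Hence it dominates a nonzero projection $f$ with $f\precsim c-f$. By maximality, $c$ is an orthogonal sum of such projections $f$.

For each of them, Lemma \ref{L:zeno} shows that $g=c^\perp-f$ belongs to $\G$, as does $e=c^\perp+f$. Since $c$ is central, $g\ph g=e\ph e$. Therefore $J(g)\Phi(\ph)J(g)=J(e)\Phi(\ph)J(e)$, which means that $J(c^\perp)\Phi(\ph)J(f)=0$. Summing over $f$, we get $J(c^\perp)\Phi(\ph)J(c)=0$. This proves the first assertion, and the second follows from \eqref{E:comp}.
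\end{proof}

\subsection{Algebras without summands of type $\mathrm I_1$ or $\mathrm I_2$}

The following result contains the main case of Theorem \ref{T:affine}.

\begin{theorem}\label{T:add}
If $\M$ has no direct summand of type $\mathrm I_1$ or $\mathrm I_2$, then $\Phi$ is additive on $\M_*^+$.
\end{theorem}

We first show that $\G$ contains certain corners of $\M$, and then that $\Phi$ is additive on these corners.

\begin{lemma}\label{L:corner}
Let $c$ be the central projection for which $c\M$ is finite and $c^\perp\M$ is properly infinite. Let $e$ be a projection such that $e^\perp$ has central support $1$ and $c^\perp e\precsim c^\perp e^\perp$. Then $e\M e\subset\G$.
\end{lemma}

\begin{proof}
Let $f\le e$ be a projection and $|\lambda|\le1$. Since $e^\perp$ has central support $1$, we can write $f$ as an orthogonal sum of projections $f_i\precsim e^\perp$. Lemma \ref{L:zeno}, with $q=e-f_i$, gives $e+(\lambda-1)f_i\in\G$. The finite products of these contractions converge strongly-$*$ to $e+(\lambda-1)f$, which therefore belongs to $\G$. Taking products, norm limits and positive multiples, we see that $\G$ contains every normal element of $e\M e$.

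Now let $g=w|g|$ be the polar decomposition of an arbitrary $g\in e\M e$. By finiteness, $cw$ extends to a unitary $u$ of $ce\M e$, and
\[
g=(u+c^\perp e)\,(ce+c^\perp w)\,|g| .
\]
The outer factors are normal. Choose $v$ with $v^*v=c^\perp e$ and $vv^*\le c^\perp e^\perp$. The middle factor equals $(ce+v^*)(ce+vw)$, and it belongs to $\G$ by Lemma \ref{L:zeno}.
\end{proof}

\begin{lemma}\label{L:quad}
Let $e$ be a projection with $e\M e\subset\G$. Then $\Phi(\ph+\psi)=\Phi(\ph)+\Phi(\psi)$ for all $\ph,\psi\in\M_*^+$ supported under $e$.
\end{lemma}

\begin{proof}
Define $\Psi(\xi)=\Phi(\xi\xi^*)$ for $\xi\in eL^2(\M)e$. Given $\xi,\eta$ in this space, put $\zeta=(\xi^*\xi+\eta^*\eta)^{1/2}$ and write $\xi=a\zeta$, $\eta=b\zeta$ with $a,b\in e\M e$. For every $x\in e\M e$ we have $\Psi(x\zeta)=\theta(x)\Psi(\zeta)\theta(x)^*$. Since $\theta$ is additive, the choices $x=a,b,a\pm b$ yield
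\[
\Psi(\xi+\eta)+\Psi(\xi-\eta)=2\Psi(\xi)+2\Psi(\eta).
\]
As $\Psi$ is continuous, the Jordan--von Neumann argument shows that
\[
B(\xi,\eta)=\tfrac14\big(\Psi(\xi+\eta)-\Psi(\xi-\eta)\big)
\]
is real bilinear, with $B(\xi,\xi)=\Psi(\xi)$.

For a unitary $u$ of $e\M e$ we have $\Psi(\xi u)=\Psi(\xi)$, and hence $B(\xi u,\eta)=B(\xi,\eta u^*)$. Every $x\in e\M e$ is a \textit{real} linear combination of unitaries. Consequently $B(\xi x,\eta)=B(\xi,\eta x^*)$, and in particular
\begin{equation}\label{E:right}
\Psi(\xi x)=B(\xi,\xi xx^*),\quad x\in e\M e .
\end{equation}

Now take $\zeta=(\ph+\psi)^{1/2}$, and write $\ph^{1/2}=a\zeta$, $\psi^{1/2}=b\zeta$ with $a,b\in e\M s(\zeta)$. Then $a^*a+b^*b=s(\zeta)$, $\ph^{1/2}=\zeta a^*$ and $\psi^{1/2}=\zeta b^*$. By \eqref{E:right},
\[
\Phi(\ph)+\Phi(\psi)=B\big(\zeta,\zeta(a^*a+b^*b)\big)=B(\zeta,\zeta)=\Phi(\ph+\psi). \qedhere
\]
\end{proof}

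\begin{proof}[Proof of Theorem \ref{T:add}]
The algebra $\M$ is a direct sum of algebras of type $\mathrm I_n$ with $3\le n<\infty$, an algebra of type $\mathrm{II}_1$, and a properly infinite algebra. So we can write $1=e_1+e_2+e_3$, where each projection $e_k$ has central support $1$ and is equivalent to the unit on the properly infinite part. For $k\ne l$, the projection $e=e_k+e_l$ satisfies the hypotheses of Lemma \ref{L:corner}.

Let $\delta=\Phi(\ph+\psi)-\Phi(\ph)-\Phi(\psi)$. By \eqref{E:comp} and Lemma \ref{L:quad},
\[
J(e)\,\delta\,J(e)=\Phi(e\ph e+e\psi e)-\Phi(e\ph e)-\Phi(e\psi e)=0 .
\]
Thus $J(e_k)\,\delta\,J(e_l)=0$ for all $k,l$, and so $\delta=J(1)\,\delta\,J(1)=0$.
\end{proof}

\subsection{Preservers of the divergences of order $\alpha>1/2$}

When $\alpha>1/2$, the quantity $Q$ is not symmetric. We can then repeat the argument of Lemma \ref{L:supp} with the two variables interchanged, and gain new information.

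\begin{lemma}\label{L:commute}
Let $\alpha>1/2$. If a projection $e$ commutes with $\ph\in\M_*^+$, then $J(e)$ commutes with $\Phi(\ph)$.
\end{lemma}

\begin{proof}
Put $\omega=\Phi(\ph)$, $f_1=J(e)$, $f_2=J(e^\perp)$ and $p=1/r$. Note that $1<p<\infty$. Since $e$ commutes with $\ph$, we have $Q(e\ph,\ph)=\ph(e)$. H\"older's inequality gives
\[
\ph(e)=Q(\Phi(e\ph),\omega)=\|\Phi(e\ph)^{1/2}f_1\omega^{r/2}\|_{2\alpha}^{2\alpha}\le\ph(e)^\alpha\,\|f_1\omega^rf_1\|_p^\alpha .
\]
Hence $\ph(e)\le\|f_1\omega^rf_1\|_p^p$, and likewise $\ph(e^\perp)\le\|f_2\omega^rf_2\|_p^p$. Adding, and writing $u=f_1-f_2$, we obtain
\[
\|\omega^r\|_p^p=\ph(1)\le\|f_1\omega^rf_1+f_2\omega^rf_2\|_p^p=\big\|\tfrac12(\omega^r+u\omega^ru)\big\|_p^p .
\]
By strict convexity, $u\omega^ru=\omega^r$. So $f_1$ commutes with $\omega^r$, and hence with $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:affine}]
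Suppose that $\Phi$ satisfies \eqref{E:pres}. We claim that $\Phi$ is additive. By Lemma \ref{L:split} and Theorem \ref{T:add}, it remains to consider $\alpha>1/2$ and $\M=\M_1\oplus\M_2$, which is a finite algebra.

Given $\ph,\psi\in\M_*^+$, let $\tau$ be the composition of $\ph+\psi$ with the center valued trace. Then $\tau$ is a normal finite trace, and $\ph,\psi$ lie in the norm closure of $\M_+\tau$. Let $x=\sum_k\lambda_ke_k$ be a positive element with finite spectrum, where the $e_k$ are its spectral projections. They commute with both $\tau$ and $x\tau$. By Lemma \ref{L:commute} and \eqref{E:comp},
\[
\Phi(x\tau)=\sum_kJ(e_k)\Phi(x\tau)J(e_k)=\sum_k\lambda_k\Phi(e_k\tau)=J(x)\Phi(\tau).
\]
By continuity, $\Phi(x\tau)=J(x)\Phi(\tau)$ for all $x\in\M_+$. Since $J$ is linear, $\Phi$ is additive on $\M_+\tau$, and hence on its closure. This proves the claim.

Thus $\Phi$ extends to a bounded positive linear map from $\M_*$ into $\N_*$. Its adjoint $E$ is normal, positive and unital, and $E\circ J=\mathrm{id}_\M$ by Lemma \ref{L:Jordan}.

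Conversely, let $\Phi(\ph)=\ph\circ E$ with $E,J$ as in the statement. Fix $\ph_0\in\St(\M)$ and put $J'(x)=J(x)+\ph_0(x)(1-J(1))$. Then $J'$ is a normal unital positive map, and $E\circ J'=\mathrm{id}_\M$. Proposition \ref{P:DPI}, applied to $E$ and to $J'$, gives \eqref{E:pres}.
\end{proof}

\section{Maps preserving the fidelity on the exceptional summands}\label{S:3}

In this section $\alpha=1/2$. Polar decomposition shows that
\begin{equation}\label{E:F1}
F(\xi\xi^*,\eta\eta^*)=\|\xi^*\eta\|_1,\quad\xi,\eta\in L^2(\M).
\end{equation}
In particular,
\begin{equation}\label{E:F2}
F(\ph,a\ph a)=\ph(a),\quad\ph\in\M_*^+,\ a\in\M_+ .
\end{equation}
The function $F$ is jointly norm continuous. We also recall (see \cite{Bur,Hia}) that the Bures distance $d(\ph,\psi)=(\ph(1)+\psi(1)-2F(\ph,\psi))^{1/2}$ satisfies
\begin{equation}\label{E:F3}
d(\ph,\psi)^2\le\|\ph-\psi\|\le\big(\ph(1)^{1/2}+\psi(1)^{1/2}\big)\,d(\ph,\psi).
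\end{equation}

\subsection{Preservers of the fidelity on an arbitrary algebra}

The special feature of the fidelity is that $\G$ always contains the positive cone. The proof is the equality case of the inequality behind Alberti's variational formula \cite{Alb}.

\begin{lemma}\label{L:pos}
If $\Phi$ preserves the fidelity, then $\M_+\subset\G$.
\end{lemma}

\begin{proof}
It suffices to consider an invertible $a\in\M_+$. Put $b=J(a)$, whose inverse in $J(1)\N J(1)$ is $b^{-1}=J(a^{-1})$. For $\ph\in\M_*^+$, set
\[
\omega_1=b^{1/2}\Phi(\ph)b^{1/2},\qquad\omega_2=b^{-1/2}\Phi(a\ph a)b^{-1/2}.
\]
By Lemma \ref{L:Jordan}, $\omega_1(1)=\omega_2(1)=\ph(a)$. By \eqref{E:F1} and \eqref{E:F2},
\[
F(\omega_1,\omega_2)=F(\Phi(\ph),\Phi(a\ph a))=F(\ph,a\ph a)=\ph(a).
\]
Lemma \ref{L:eq}(a) gives $\omega_1=\omega_2$, that is, $\Phi(a\ph a)=b\,\Phi(\ph)\,b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fid}]
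If $\Phi$ preserves the fidelity, then \eqref{E:cov} follows from Lemmas \ref{L:Jordan} and \ref{L:pos}. The decomposition of $\Phi$ is Lemma \ref{L:split}.

Conversely, assume \eqref{E:cov}. Suppose first that $\psi$ is dominated by a multiple of $\ph$. By Sakai's Radon--Nikod\'ym theorem \cite[Theorem 1.24.3]{Sak}, we have $\psi=a\ph a$ for some $a\in\M_+$. Then \eqref{E:F2} yields
\[
F(\Phi(\ph),\Phi(\psi))=\Phi(\ph)(J(a))=\ph(a)=F(\ph,\psi).
\]
For general $\ph,\psi$, put $\ph_\epsilon=\ph+\epsilon\psi$ with $\epsilon>0$. The case just treated applies to the pairs $(\ph_\epsilon,\ph)$ and $(\ph_\epsilon,\psi)$. The first pair and \eqref{E:F3} show that $\Phi(\ph_\epsilon)\to\Phi(\ph)$ as $\epsilon\to0$. The second then gives $F(\Phi(\ph),\Phi(\psi))=F(\ph,\psi)$.

Finally, suppose that $\M_2=0$ and $\dim\M_1\le1$. Then $\Phi$ is additive on $(\M_1)_*^+$ by homogeneity, and on $(\M_3)_*^+$ by Theorem \ref{T:add}. So it is affine. In every other case, take the direct sum of a map from Example \ref{Ex:nonaffine}, defined on $\M_1$ or $\M_2$, with the identity on the remaining summands. Since $F$ is additive over direct sums, this is a nonaffine preserver.
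\end{proof}

\subsection{Algebras of type $\mathrm I_1$ and $\mathrm I_2$}

Any two normal states of a finite algebra live on a common $\sigma$-finite direct summand. It is therefore enough to describe the restrictions of $\Phi$ to such summands, and each of them carries a faithful normal tracial state. We write an algebra of type $\mathrm I_2$ as $M_2(\Z)$ with $\Z$ abelian, and we denote the Pauli matrices by $\gamma_1,\gamma_2,\gamma_3$.

\begin{theorem}\label{T:exc}
Let $\M$ be abelian or of the form $M_2(\Z)$, and let $\tau$ be a faithful normal tracial state on $\M$. Consider pairs $(J,\omega)$, where $J:\M\to\N$ is a normal Jordan $*$-monomorphism and $\omega\in\St(\N)$ satisfies $\omega\circ J=\tau$. If $\M=M_2(\Z)$, require in addition that $\omega$ commute with $J(\Z)$ and with the products $J(\gamma_k)J(\gamma_l)$.

For each such pair there is a unique fidelity preserving map $\Phi:\St(\M)\to\St(\N)$ with
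\begin{equation}\label{E:param}
\Phi(a\tau a)=J(a)\,\omega\,J(a),\quad a\in\M_+ .
\end{equation}
Every fidelity preserving map from $\St(\M)$ into $\St(\N)$ arises in this way.
\end{theorem}

\begin{proof}
Let $\Phi$ preserve the fidelity, and put $\omega=\Phi(\tau)$. Then $\omega\circ J=\tau$ and \eqref{E:param} hold by Theorem \ref{T:fid}.

Suppose that $\M=M_2(\Z)$. By Lemma \ref{L:split}, $\omega$ commutes with $J(\Z)$. The finite products of positive definite matrices of determinant one form a subgroup of $SL_2(\C)$. It is normalized by $SU(2)$ and by its own elements, hence by all of $SL_2(\C)$. Being a noncentral normal subgroup, it equals $SL_2(\C)$. So, by Lemma \ref{L:pos}, the unitary $u=\gamma_k\gamma_l\in SU(2)$ belongs to $\G$. As $u\tau u^*=\tau$, the state $\omega$ commutes with $\theta(u)=J(\gamma_k)J(\gamma_l)$.

Conversely, let $(J,\omega)$ be given, and define $\theta$ from $J$ as in Section \ref{S:2}. The functionals $a\tau a=a^2\tau$, with $a\in\M_+$ invertible, are dense in $\M_*^+$. Define $\Phi$ on them by \eqref{E:param}, and note that it preserves their norms. For invertible $a,b\in\M_+$, put
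\[
h=a^{-1}(ab^2a)^{1/2}a^{-1},\qquad u=b^{-1}ha .
\]
Then $h\ge0$ and $ha^2h=b^2$, so $u$ is unitary.

If $\M$ is abelian, then $u=1$. If $\M=M_2(\Z)$, then $\det u$ is positive, and hence $\det u=1$. Thus $u$ is a combination of $1,\gamma_1\gamma_2,\gamma_2\gamma_3,\gamma_3\gamma_1$ with self-adjoint coefficients from $\Z$. In both cases $\theta(u)$ commutes with $\omega$, and therefore
\[
J(h)\Phi(a\tau a)J(h)=\theta(bu)\,\omega\,\theta(bu)^*=\Phi(b\tau b).
\]
Since also $h(a\tau a)h=b\tau b$, formula \eqref{E:F2} gives
\[
F(\Phi(a\tau a),\Phi(b\tau b))=\omega(J(aha))=\tau(aha)=F(a\tau a,b\tau b).
\]
By \eqref{E:F3}, $\Phi$ extends uniquely to a fidelity preserving map on $\M_*^+$. Formula \eqref{E:param} extends to all $a\in\M_+$ by continuity.
\end{proof}

\subsection{Density operators and other versions of the problem}

\begin{proof}[Proof of Corollary \ref{C:BH}]
By St\o rmer's theorem and the form of the normal representations of $B(H)$, every normal Jordan $*$-monomorphism from $B(H)$ into $B(K)$ can be written as
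\[
J(x)=V\big((x\otimes1_{K_1})\oplus(x^t\otimes1_{K_2})\big)V^*,
\]
with $z=V(1\oplus0)V^*$.

Let $\dim H\ge3$. A direct computation shows that the maps \eqref{E:BH3} preserve the fidelity. Conversely, let $\Phi$ be a preserver, and let $e$ be a rank one projection. By Lemma \ref{L:zeno} with $q=0$, we have $ie\in\G$. Since $\theta(ie)=i(2z-1)J(e)$ and $\Phi(e)$ is supported under $J(e)$, it follows that $\Phi(e)$ commutes with $z$. Hence
\[
\Phi(e)=V\big((e\otimes\sigma_1(e))\oplus(e^t\otimes\sigma_2(e))\big)V^*
\]
for some positive trace class operators $\sigma_k(e)$ on $K_k$. If $f$ is another rank one projection, then \eqref{E:comp} gives
\[
\Tr(ef)\,\Phi(f)=J(f)\Phi(e)J(f).
\]
So $\sigma_k(e)=\sigma_k(f)$ whenever $ef\ne0$. Any two rank one projections are both nonorthogonal to a third one, and thus $\sigma_k$ is constant. This proves \eqref{E:BH3} for rank one projections. It holds for all $\rho$ because $\Phi$ is continuous and, by Theorem \ref{T:affine}, affine.

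Let $\dim H=2$. The transpose is unitarily equivalent to the adjugate, so we may replace $x^t$ by $\tilde x$ in the formula for $J$. As $\tilde\gamma_k=-\gamma_k$, we have $J(\gamma_k)J(\gamma_l)=V(\gamma_k\gamma_l\otimes1)V^*$, where the domain of $V$ is identified with $H\otimes(K_1\oplus K_2)$. The products $\gamma_k\gamma_l$ span $M_2(\C)$. Hence the states allowed in Theorem \ref{T:exc} are exactly $\omega=V(\frac12 1\otimes\sigma)V^*$, with $\sigma$ a density operator on $K_1\oplus K_2$. Taking $a=(2\rho)^{1/2}$ in \eqref{E:param}, we obtain \eqref{E:BH2}.
\end{proof}

Theorem \ref{T:affine} does not extend to $\alpha=1$, where $D_\alpha$ becomes Araki's relative entropy $D$.

\begin{example}
Let $\dim\M\ge2$ and $\N=(\M\bar\otimes\M)\oplus\C$. Define $\Phi(\ph)=\frac12(\ph\otimes\ph)\oplus\frac12$ on $\St(\M)$. Since $D$ is additive on tensor products,
\[
D(\Phi(\ph)\|\Phi(\psi))=\tfrac12D(\ph\otimes\ph\,\|\,\psi\otimes\psi)=D(\ph\|\psi).
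\]
However, $\Phi$ is not affine.
\end{example}

For $\alpha>1$ the divergence no longer detects orthogonality directly, and our argument does not apply. We leave this range open.

\begin{problem}
Let $1<\alpha<\infty$. Is every map $\Phi:\St(\M)\to\St(\N)$ which preserves the sandwiched R\'enyi divergence $D_\alpha$ affine?
\end{problem}

\begin{remark}
Lemmas \ref{L:supp}, \ref{L:Jordan} and \ref{L:zeno} use only two properties of the domain $\M_*^+$. It is invariant under the maps $\ph\mapsto g\ph g^*$, and every nonzero projection supports one of its nonzero elements. The positive operators of rank at most one on $H$ have both properties. So the first part of the proof of Corollary \ref{C:BH} also gives the following, for $\dim H\ge2$ and $1/2\le\alpha<1$. Every map from the \textit{rank one projections} on $H$ into the density operators on $K$ which preserves $Q_\alpha$ has the form \eqref{E:BH3}. When the values of the map are also of rank one, this is the nonbijective Wigner theorem.
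\end{remark}

\begin{thebibliography}{99}

\bibitem{AV} Y. Aharonov and M. Vardi, Meaning of an individual ``Feynman path'', \textit{Phys. Rev. D} \textbf{21} (1980), 2235--2240.

\bibitem{Alb} P. M. Alberti, A note on the transition probability over $C^*$-algebras, \textit{Lett. Math. Phys.} \textbf{7} (1983), 25--32.

\bibitem{BST} M. Berta, V. B. Scholz and M. Tomamichel, R\'enyi divergences as weighted non-commutative vector-valued $L_p$-spaces, \textit{Ann. Henri Poincar\'e} \textbf{19} (2018), 1843--1867.

\bibitem{Bur} D. Bures, An extension of Kakutani's theorem on infinite product measures to the tensor product of semifinite $w^*$-algebras, \textit{Trans. Amer. Math. Soc.} \textbf{135} (1969), 199--212.

\bibitem{Bus} P. Busch, Stochastic isometries in quantum mechanics, \textit{Math. Phys. Anal. Geom.} \textbf{2} (1999), 83--106.

\bibitem{DLMW} Y. Dong, L. Li, L. Moln\'ar and N.-C. Wong, Transformations preserving the norm of means between positive cones of general and commutative $C^*$-algebras, \textit{J. Operator Theory} \textbf{88} (2022), 365--406.

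\bibitem{FJR} D. Farenick, S. Jaques and M. Rahaman, The fidelity of density operators in an operator-algebraic framework, \textit{J. Math. Phys.} \textbf{57} (2016), 102202.

\bibitem{Geh} Gy. P. Geh\'er, An elementary proof for the non-bijective version of Wigner's theorem, \textit{Phys. Lett. A} \textbf{378} (2014), 2054--2057.

\bibitem{Hia} F. Hiai, \textit{Lectures on Selected Topics in von Neumann Algebras}, EMS Press, Berlin, 2021.

\bibitem{Hub} M. H\"ubner, Explicit computation of the Bures distance for density matrices, \textit{Phys. Lett. A} \textbf{163} (1992), 239--242.

\bibitem{Jen} A. Jen\v cov\'a, R\'enyi relative entropies and noncommutative $L_p$-spaces II, \textit{Ann. Henri Poincar\'e} \textbf{22} (2021), 3235--3254.

\bibitem{LNW} C.-W. Leung, C.-K. Ng and N.-C. Wong, Transition probabilities of normal states determine the Jordan structure of a quantum system, \textit{J. Math. Phys.} \textbf{57} (2016), 015212.

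\bibitem{Mol01} L. Moln\'ar, Fidelity preserving maps on density operators, \textit{Rep. Math. Phys.} \textbf{48} (2001), 299--303.

\bibitem{Mol18} L. Moln\'ar, Bures isometries between density spaces of $C^*$-algebras, \textit{Linear Algebra Appl.} \textbf{557} (2018), 22--33.

\bibitem{Mol19} L. Moln\'ar, Quantum R\'enyi relative entropies on density spaces of $C^*$-algebras: their symmetries and their essential difference, \textit{J. Funct. Anal.} \textbf{277} (2019), 3098--3130.

\bibitem{MT} L. Moln\'ar and W. Timmermann, Isometries of quantum states, \textit{J. Phys. A} \textbf{36} (2003), 267--273.

\bibitem{Sak} S. Sakai, \textit{$C^*$-Algebras and $W^*$-Algebras}, Springer, Berlin, 1971.

\bibitem{Sto} E. St\o rmer, On the Jordan structure of $C^*$-algebras, \textit{Trans. Amer. Math. Soc.} \textbf{120} (1965), 438--447.

\bibitem{Tak} M. Takesaki, \textit{Theory of Operator Algebras I}, Springer, New York, 1979.

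\bibitem{Ter} M. Terp, \textit{$L^p$ Spaces Associated with von Neumann Algebras}, Notes, Copenhagen University, 1981.

\bibitem{Uhl} A. Uhlmann, The ``transition probability'' in the state space of a $*$-algebra, \textit{Rep. Math. Phys.} \textbf{9} (1976), 273--279.

\end{thebibliography}

\end{document}
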